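\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{affinecorollary}{Affine Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{announced}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathrm A}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
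\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Khintchine--Jarn\'ik on arbitrary quadrics]{The Khintchine--Jarn\'ik theorem for intrinsic approximation on arbitrary rational quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a rational quadric hypersurface, possibly singular. For every nonincreasing function $\psi$ and every dimension function $f$, we determine the Hausdorff $f$-measure of the set of points of $M$ that are $\psi$-approximable by rational points of $M$. This removes the nonsingularity and regularity hypotheses from the Khintchine-type theorem of Fishman, Kleinbock, Merrill and Simmons, and proves their conjecture on Hausdorff measures on the split quadric surface. That surface belongs to one of two infinite families of quadrics on which the expected series gives the wrong answer. We find the correct series, which for general $f$ involves an optimization over scales. The proof is a covering argument and needs no ergodic theory.
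\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

The theorems of Khintchine and Jarn\'ik decide, by the convergence of a series, the Lebesgue and Hausdorff measures of the set of points of $\R^d$ that admit rational approximations of a prescribed quality. In \emph{intrinsic} approximation, both the point and its approximants must lie on a given variety. Kleinbock and Merrill \cite{KM} developed this theory for spheres. Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}, following earlier work of Dru\c tu \cite{Drutu}, developed it for nonsingular quadrics.

Two questions about the measure theory were left open in \cite{FKMS}. First, singular quadrics, such as cones and cylinders, were excluded because their orthogonal groups are not semisimple. Second, on the split quadric surface the conditions for zero and for infinite Hausdorff measure did not match. We answer both questions with a single theorem. They turn out to be related: the split surface is the only nonsingular member of a larger class of exceptional quadrics.

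\begin{convention}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The symbol $\|\cdot\|$ denotes the max norm, $B(x,\rho)$ an open ball, and $|E|$ the Lebesgue measure of a subset of Euclidean space.
\end{convention}

\begin{convention}
Unless otherwise indicated, the letters $G,R,S,T$ range over $2^\N=\{1,2,4,\dots\}$. This applies in particular to sums.
\end{convention}

\smallskip
\noindent\textbf{Glossary of Notation.}
\begin{itemize}
\item $M$, $n=d-1$ \dotfill a quadric in $\PP^d_\R$ and its dimension (\S\ref{s:terms})
\item $H$, $\A_M(\psi)$ \dotfill the height and the $\psi$-approximable set (\S\ref{s:terms})
\item $w$, $\varphi$, $c$, $\Sigma$ \dotfill the critical series and its ingredients (\S\ref{s:main})
\item $F$, $s$, $\Phi$, $h$ \dotfill the normal form and its affine chart (\S\ref{s:prelim})
\item $\ell$, $\vol$, $\cost$ \dotfill side length, total volume, total $f$-cost (\S\ref{s:cover})
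\end{itemize}

\subsection{Terminology}\label{s:terms}
Fix $d\ge2$ and put $n=d-1$. Let $Q$ be a nonzero quadratic form on $\R^{d+1}$ with integer coefficients, and let $M\subset\PP^d_\R$ be its zero set. We write $\rk Q$ for the rank of the matrix of $Q$. We write $p_\Q$ and $p_\R$ for the largest dimension of a rational, respectively real, subspace on which $Q$ vanishes. The height $H([r])$ of a rational point is the norm of a primitive integer representative. We give $\PP^d_\R$ its usual metric and put
\[
\A_M(\psi)=\big\{[x]\in M:\dist([r],[x])\le\psi(H([r]))\text{ for infinitely many }[r]\in\PP^d_\Q\cap M\big\}.
\]
An \emph{approximating function} is a nonincreasing function $\psi:(0,\infty)\to(0,\infty)$ tending to $0$ at infinity. A \emph{dimension function} is a nondecreasing function $f:(0,\infty)\to(0,\infty)$ tending to $0$ at $0$. The associated Hausdorff measure is $\HH^f$, written $\HH^\alpha$ when $f(t)=t^\alpha$. By Lebesgue measure on $M$ we mean $\HH^n$.

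\subsection{Approximation on nonsingular quadrics}
Suppose that $Q$ is nonsingular with $p_\Q\ge1$, and let $Q_0=x_0x_3-x_1x_2$. Assume that $q\mapsto q\psi(q)$ is nonincreasing and that $\psi$ is regular, meaning that $q_1\asymp q_2$ implies $\psi(q_1)\asymp\psi(q_2)$. By \cite[Theorem 6.3]{FKMS}, the set $\A_M(\psi)$ is null or conull according as $\sum_T(T\psi(T))^n$ converges or diverges, unless $Q$ is rationally equivalent to $Q_0$. In that case the terms acquire a factor $\log\log T$.

For $Q_0$ and $0<\alpha<2$, it is shown in \cite[\S6]{FKMS} that $\HH^\alpha(\A_M(\psi))=0$ if $\sum_TT^2\psi(T)^\alpha\log T$ converges. The Mass Transference Principle \cite{BV} gives infinite measure only when the series with $\log\log T$ in place of $\log T$ diverges. It is conjectured there that $\log T$ is the correct factor.

Since then, de Saxc\'e has extended the Khintchine-type theorem to flag varieties \cite{dS1} and studied algebraic points and submanifolds of quadrics \cite{dS2}. Kelmer and Yu \cite{KY1,KY2} have counted approximants on ellipsoids, and in that case removed the monotonicity of $q\psi(q)$. Pfitscher \cite{Pf} has counted approximants on rank one flag varieties. These measure and counting theorems all concern homogeneous, hence nonsingular, varieties.

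Kleinbock and de Saxc\'e \cite{KdS} asked for an elementary proof of \cite[Theorem 6.3]{FKMS}. The only input to our main theorem beyond classical geometry of numbers and measure theory is an upper bound for the number of integer zeros of a quadratic form.

\section{Main results}\label{s:main}

\begin{convention}
Each result announced here carries the number it receives where it is proved.
\end{convention}

Our standing assumptions are:
\begin{gather}
\rk Q\ge3\text{ and $M$ has a nonsingular rational point};\label{e:star}\\
t\mapsto t^{-n}f(t)\text{ is nonincreasing}.\label{e:f}
\end{gather}
Neither restricts the problem; see Remark \ref{r:hyp}.

\begin{definition}
The quadric $M$ is \emph{exceptional} if $n\ge2$ and $p_\Q=n$, that is, if $M$ contains a rational projective subspace of dimension $n-1\ge1$.
\end{definition}

Up to rational changes of coordinates, these are the quadrics $x_0x_d=x_1^2$ and $x_0x_d=x_1x_2$ with $d\ge3$ (Lemma \ref{l:normal}). Given $\psi$ and $f$, put
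\[
w(T)=T^nf(\psi(T)),\qquad \varphi(t)=\frac{f(t)}{t^{n-1}}\quad(t>0),\qquad\varphi(0)=0,
\]
and define
\begin{gather*}
c(R)=\inf_{0\le t\le1}\Big(R\varphi(t)+\sum_{T\ge R,\ \psi(T)>t}w(T)\Big),\\
\Sigma(\psi,f)=\begin{cases}\sum_Tw(T)&\text{if $M$ is not exceptional,}\\ \sum_Rc(R)&\text{if $M$ is exceptional.}\end{cases}
\end{gather*}

\begin{announced}{Theorem \ref{t:main} (Khintchine--Jarn\'ik theorem for arbitrary quadrics)}
Assume \eqref{e:star} and \eqref{e:f}, and let $\psi$ be any approximating function. For every open set $V\subset M$,
\[
\HH^f\big(\A_M(\psi)\cap V\big)=\begin{cases}0&\text{if }\Sigma(\psi,f)<\infty,\\ \HH^f(V)&\text{if }\Sigma(\psi,f)=\infty.\end{cases}
\]
\end{announced}

The number $c(R)$ has a geometric meaning. The rational points of an exceptional quadric lie on rational subspaces of dimension $n-1$, about $R$ of which first become relevant at height $R$. The approximation balls centered on these subspaces can be covered one by one. Alternatively, all those of radius at most $t$ can be covered at once, by covering the $t$-neighborhoods of the subspaces. The cheapest combination of the two costs about $c(R)$.

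For power functions the series simplifies.

\begin{announced}{Corollary \ref{c:power} (Lebesgue measure and $\alpha$-dimensional measures)}
Assume \eqref{e:star}, and let $\psi$ be any approximating function.
\begin{itemize}
\item[(i)] $\A_M(\psi)$ is Lebesgue null or conull according to the convergence or divergence of
\[
\begin{cases}\sum_T(T\psi(T))^n&\text{if $M$ is not exceptional,}\\ \sum_T(T\psi(T))^n\log\big(2+\frac1{T\psi(T)}\big)&\text{if $M$ is exceptional.}\end{cases}
\]
\item[(ii)] For $0<\alpha<n$, the measure $\HH^\alpha(\A_M(\psi))$ is $0$ or $\infty$ according to the convergence or divergence of
\[
\begin{cases}\sum_TT^n\psi(T)^\alpha&\text{if $M$ is not exceptional,}\\ \sum_TT^n\psi(T)^\alpha\log T&\text{if $M$ is exceptional.}\end{cases}
\]
\end{itemize}
\end{announced}

Part (ii) for $Q=Q_0$ proves the conjecture of \cite{FKMS}. Part (i) contains \cite[Theorem 6.3]{FKMS}. It also shows that the criterion with $\log\log T$ can fail when $q\psi(q)$ is not monotonic (Remark \ref{r:loglog}). The natural common generalization of (i) and (ii) is valid when $\varphi$ is monotonic (Proposition \ref{p:simple}), but false for general $f$ (Example \ref{x:gauge}).

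\begin{affinecorollary}
Consider a quadratic polynomial on $\R^d$ with integer coefficients whose homogenization satisfies \eqref{e:star}. Theorem \ref{t:main} and Corollary \ref{c:power} hold on its zero set, with the Euclidean distance and with the least common denominator as height.
\end{affinecorollary}

Indeed, on bounded sets the affine and projective distances and heights are comparable, and Lemma \ref{l:series}(ii) absorbs the constants. For example, the cylinder $x^2+y^2=1$ and the cone $x^2+y^2=z^2$ in $\R^3$ are exceptional.

We also settle the strong form of Dirichlet's theorem in the singular case. Call $[x]\in M$ \emph{strongly Dirichlet} if there is $C>0$ such that, for every large real $T$, some $[r]\in\PP^d_\Q\cap M$ satisfies $H([r])\le T$ and $\dist([r],[x])\le C/\sqrt{H([r])T}$.

\begin{announced}{Theorem \ref{t:dirichlet} (Strong Dirichlet property for arbitrary quadrics)}
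Assume \eqref{e:star}. The strongly Dirichlet points have positive Lebesgue measure if and only if $p_\Q=p_\R=1$.
\end{announced}

For nonsingular $Q$ this is part of \cite[Theorem 5.1(iii)]{FKMS}. The approximation statements in parts (i) and (ii) of that theorem were already extended to singular forms in \cite[\S5]{FKMS}.

\begin{remark}\label{r:hyp}
If \eqref{e:star} fails, the rational points of $M$ are those of at most two rational projective subspaces, and the classical theorems apply. If \eqref{e:star} holds and a nonincreasing $\psi$ does not tend to $0$, then $\A_M(\psi)=M$, because the rational points are dense.

For an arbitrary dimension function $f$, one makes the standard replacement of $f$ by $f_*(\rho)=\rho^n\inf_{t\le\rho}t^{-n}f(t)$; cf.\ \cite{Durand}. We have $f_*\le f$, and a subset of $M$ of diameter $\rho\ge t$ is a union of $\lesssim(\rho/t)^n$ sets of diameter at most $t$. So $\HH^f\asymp\HH^{f_*}$ on $M$. Either $f_*=0$, and then $\HH^f(M)=0$, or $f_*$ is a dimension function satisfying \eqref{e:f}. In the second case Theorem \ref{t:main} holds for $f$ with the series $\Sigma(\psi,f_*)$.

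The monotonicity of $\psi$ cannot be dropped: without it there is no zero--full law for the height $H$ (Proposition \ref{p:nonmono}). We do not address the question, of Duffin--Schaeffer type, of nonmonotonic $\psi$ for the affine height.
\end{remark}

\noindent\textbf{The structure of the paper.}
Section \ref{s:prelim} puts $Q$ in normal form. Section \ref{s:cover} contains two lemmas on dyadic coverings, which replace the dynamics used in \cite{FKMS}. Section \ref{s:count} describes the distribution of rational points, and Section \ref{s:proof} proves Theorem \ref{t:main}. In Section \ref{s:exc} we analyze the exceptional series, and in Section \ref{s:dir} we prove Theorem \ref{t:dirichlet}.

\section{Preliminaries on quadratic forms and series}\label{s:prelim}

\subsection{The normal form}

\begin{lemma}\label{l:normal}
After a rational linear change of coordinates and multiplication by a nonzero rational number,
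\[
Q=x_0x_d-F(x_1,\dots,x_n),
\]
where $F$ is a nonsingular integral form in the first $s=\rk Q-2\ge1$ variables and does not involve the others. Moreover, we may arrange that one of the following holds:
\begin{itemize}
\item[(a)] $F$ is diagonal, and either $s\ge3$, or $s=2$ and $F$ has no nontrivial zero in $\Q^2$;
\item[(b)] $n=1$ and $F=x_1^2$;
\item[(c)] $n\ge2$, and $F=x_1^2$ or $F=x_1x_2$.
\end{itemize}
The quadric is exceptional precisely in case \textup{(c)}.
\end{lemma}

\begin{proof}
A rational isotropic vector outside the radical lies in a rational hyperbolic plane, and this plane is an orthogonal direct summand. Rescaling $x_d$ and $Q$ multiplies $F$ by any nonzero rational number. The three cases follow. If $j\le s/2$ is the Witt index of $F$ on $\Q^s$, then $p_\Q=1+(n-s)+j$. This equals $n$ exactly when $(s,j)=(1,0)$ or $(2,1)$.
\end{proof}

In these coordinates, $\Phi(x)=[1:x:F(x)]$ maps $\R^n$ onto $M\cap\{x_0\ne0\}$ and is bi-Lipschitz on bounded sets. The complement $\{x_0=F=0\}$ has dimension at most $n-1$. The image is dense in $M$: given a zero $(0,x,x_d)$, perturb $x_d$ to be nonzero, then perturb $x$ so that $F(x)\ne0$, and take $x_0=F(x)/x_d$.

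For $\xi\in\Q^n$, let $h(\xi)$ be the least positive integer $q$ such that $q(1,\xi,F(\xi))$ is integral. Then $H(\Phi(\xi))=h(\xi)\|(1,\xi,F(\xi))\|$, so $H\circ\Phi\asymp h$ on bounded sets. Expanding $F(\xi+k)$ shows that
\begin{equation}\label{e:self}
h(\xi+k)=h(\xi),\qquad h\Big(\frac{\xi+k}S\Big)\le S^2h(\xi)\qquad(k\in\Z^n).
\end{equation}

\subsection{Stability of the series}
By \eqref{e:f}, we have $f(Ct)\le C^nf(t)$ for $C\ge1$, and $f(t)\ge f(1)t^n$ for $t\le1$.

\begin{lemma}\label{l:series}
\textup{(i)} We have $c(R)\ge\min(f(1),w(R))$. Thus $\Sigma(\psi,f)<\infty$ always implies $\sum_Tw(T)<\infty$.

\textup{(ii)} If $a$ and $b$ are integer powers of $2$, then replacing $\psi(q)$ by $a\psi(bq)$ does not affect the convergence of $\Sigma(\psi,f)$.
\end{lemma}

\begin{proof}
(i) If $t<\psi(R)$, the sum defining $c(R)$ contains $w(R)$. If $\psi(R)\le t\le1/R$, then $R\varphi(t)\ge R^nf(t)\ge w(R)$. If $t\ge1/R$, then $R\varphi(t)\ge Rtf(1)\ge f(1)$.

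(ii) This is clear for $\sum w(T)$. Passing to $\psi(2q)$ turns $c(R)$ into a quantity comparable to $c(2R)$. Passing to $\psi/2$ changes $\min(1,c(R))$ by a bounded factor. To see this, substitute $2t$ for $t$, and note that $\varphi(2t)\asymp\varphi(t)$ and that $R\varphi(t)\gtrsim1$ for $1/2\le t\le1$.
\end{proof}

A rational change of coordinates distorts distances and heights by bounded factors. By Lemma \ref{l:series}(ii) and the monotonicity of $\psi$, we may therefore assume in the proofs of our theorems that $Q$ is in normal form.

\section{The covering principle}\label{s:cover}

A \emph{dyadic cube} in $\R^m$ is a set $K=\sigma(k+[0,1)^m)$ with $k\in\Z^m$ and $\sigma\in\{1,\frac12,\frac14,\dots\}$. We call such numbers $\sigma$ \emph{dyadic lengths}, and write $\ell(K)=\sigma$. A \emph{packing} of a dyadic cube $J$ is a family $\DD$ of pairwise disjoint dyadic cubes contained in $J$. For any family of dyadic cubes, put
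\[
\vol(\DD)=\sum_{K\in\DD}|K|,\qquad\cost(\DD)=\sum_{K\in\DD}f(\ell(K)).
\]

The first lemma says that, for a packing of small volume, costs incurred at different scales add up. Its hypothesis is a variant of ubiquity \cite{BDV}.

\begin{lemma}[Covering principle]\label{l:cover}
Let $J\subset\R^m$ be a dyadic cube, let $0<\kappa\le1$, and let $\DD$ be a packing of $J$ with $\vol(\DD)\le\kappa|J|/4$. Let $\mathcal S$ be a set of dyadic lengths not exceeding $\ell(J)$, and let $a_\sigma\ge0$ for $\sigma\in\mathcal S$. Suppose that, for each $\sigma\in\mathcal S$, at least a proportion $\kappa$ of the dyadic cubes $P\subset J$ of side $\sigma$ contain a set $Z_P$ such that
\begin{itemize}
\item[(I)] the first coordinate is constant on $Z_P$, and
\item[(II)] the members of $\DD$ meeting $Z_P$ have total cost at least $a_\sigma$.
\end{itemize}
Then, with an implied constant depending only on $\kappa$,
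\[
\cost(\DD)\gtrsim|J|\sum_{\sigma\in\mathcal S}\sigma^{-m}a_\sigma.
\]
\end{lemma}

\begin{proof}
Choose $N$ with $\sum_{j\ge1}2^{-jN}\le\kappa/4$. Splitting $\mathcal S$ into $N$ classes, we may assume that the numbers $\log_2\sigma$ are congruent modulo $N$.

Call the cubes $P$ in the hypothesis \emph{marked}. Discard a marked cube if it is contained in a member of $\DD$, or if it meets $Z_{P'}$ for some larger marked cube $P'$. Among all cubes of side $\sigma$ in $J$, the first rule affects a proportion at most $\kappa/4$. By (I), the set $Z_{P'}$ meets at most a proportion $\sigma/\ell(P')$ of the subcubes of $P'$ of side $\sigma$. So the second rule affects a proportion at most $\sum_{j\ge1}2^{-jN}\le\kappa/4$. Hence at least $\kappa|J|\sigma^{-m}/2$ marked cubes of side $\sigma$ survive.

For a surviving $P$, let $\DD_P$ consist of the members of $\DD$ meeting $Z_P$. None of them contains $P$, so all of them lie in $P$. They therefore miss $Z_{P'}$ for every other marked cube $P'$ with $\ell(P')\ge\ell(P)$. Thus the families $\DD_P$ are pairwise disjoint, and summing (II) proves the lemma.
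\end{proof}

The second lemma passes to countable intersections. It belongs to Falconer's theory of large intersections \cite{Falconer}, and more general statements are due to Eriksson-Bique \cite{EB} and He \cite{He}. We include a proof of the form that we need.

\begin{lemma}\label{l:baire}
Let $U_1,U_2,\dots\subset\R^n$ be open, and put $E=\bigcap_kU_k$. Suppose that, for every $k$ and every dyadic cube $I$, each packing of $I$ that has finite cost and covers $U_k\cap I$ has volume $|I|$. If $t^{-n}f(t)$ is bounded, then $E$ is conull. Otherwise $\HH^f(E\cap V)=\infty$ for every nonempty open set $V$.
\end{lemma}

\begin{proof}
By \eqref{e:f}, a packing of $I$ of volume $|I|$ costs at least $f(\ell(I))$. Hence
\begin{equation}\label{e:full}
\text{every packing of $I$ that covers $U_k\cap I$ costs at least $f(\ell(I))$.}
\end{equation}
We claim that any open balls $B_i$ covering $E\cap\overline I$ satisfy $\sum_if(\diam B_i)\ge4^{-n}f(\ell(I))$. Suppose not. Cover each $B_i$ by at most $2^n$ dyadic cubes with a common side in $[\diam B_i,2\diam B_i)$. Together these cubes form a family $\mathcal B$ of cost less than $f(\ell(I))$.

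Call a dyadic cube $J$ \emph{heavy} if the members of $\mathcal B$ contained in $J$ cost at least $f(\ell(J))$ in total. Call it \emph{free} if it is neither heavy nor contained in a member of $\mathcal B$. The cube $I$ is free.

Given $k$, every free cube $J$ contains a smaller free cube whose closure lies in $U_k$. Otherwise, each point of $U_k\cap J$ lies in a subcube of $J$ that is heavy or is contained in a member of $\mathcal B$. In the latter case that member is itself a heavy subcube of $J$. So the maximal heavy subcubes of $J$ form a packing that covers $U_k\cap J$. Its cost is less than $f(\ell(J))$, since $J$ is not heavy. This contradicts \eqref{e:full}.

We obtain free cubes $I\supsetneq J_1\supsetneq J_2\supsetneq\cdots$ with $\overline{J_k}\subset U_k$. The common point of their closures belongs to $E\cap\overline I$, hence to some $B_i$. For large $k$, the cube $J_k$ lies in $B_i$ and is smaller than the cubes used to cover $B_i$. It is then contained in one of them. This contradiction proves the claim.

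Thus $\HH^f(E\cap\overline I)\gtrsim f(\ell(I))$ for every dyadic cube $I$. If $t^{-n}f(t)$ is bounded, this gives $|E\cap I|\gtrsim|I|$, so $E$ is conull by the density theorem. Otherwise, note that for small $\sigma$ the set $V$ contains $\gtrsim_V\sigma^{-n}$ disjoint closures of dyadic cubes of side $\sigma$. So $\HH^f(E\cap V)\gtrsim_V\sigma^{-n}f(\sigma)\to\infty$.
\end{proof}

\section{Counting and distribution of rational points}\label{s:count}

\subsection{Upper bounds}

\begin{theorem}[{Heath-Brown \cite[Theorems 5 and 6]{HB}; see \cite[\S6]{FKMS}}]\label{t:HB}
Consider a nonsingular integral quadratic form in $s+2\ge4$ variables that is isotropic over $\Q$ and is not rationally equivalent to $Q_0$. It has $\lesssim T^s$ integer zeros of norm at most $T$.
\end{theorem}

In case (a), this applies to the form $\widetilde Q(q,p,u)=qu-F(p)$ on $\R\times\R^s\times\R$.

\begin{lemma}\label{l:upper}
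\textup{(i)} If $M$ is not exceptional, it has $\lesssim T^n$ rational points of height at most $T$.

\textup{(ii)} If $M$ is exceptional, there are families $\LL_R$ of $(n-1)$-dimensional projective subspaces of $M$, with $\#\LL_R\lesssim R$, that have the following properties. Every rational point $[r]\in M$ lies on a member of some $\LL_R$ with $R\le H([r])$. For $T\ge R$, each member of $\LL_R$ has $\lesssim T^n/R$ rational points of height at most $T$.
\end{lemma}

\begin{proof}
(i) In case (a), combine Theorem \ref{t:HB} with the $\lesssim T^{n-s}$ choices for the remaining coordinates. In case (b), the primitive zeros are $\pm(a^2,ab,b^2)$.

(ii) Let $x$ be a primitive integer zero. Suppose first that $F=x_1^2$. Then $(x_0,x_1,x_d)=u(a^2,ab,b^2)$ with $u\in\Z$ and $(a,b)$ primitive; take $(a,b)=(1,0)$ if $u=0$. Put $A=\|(a,b)\|$. Let $\Pi$ be the subspace defined by $(x_0,x_1,x_d)\in\R(a^2,ab,b^2)$. It has $\lesssim(T/A^2+1)T^{n-1}$ rational points of height at most $T$.

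Now suppose that $F=x_1x_2$. Then $\left(\begin{smallmatrix}x_0&x_1\\x_2&x_d\end{smallmatrix}\right)=u\,\mathbf a\mathbf b^t$ with $u\in\Z$ and primitive $\mathbf a,\mathbf b\in\Z^2$; take both of norm $1$ if $u=0$. Put $A=\min(\|\mathbf a\|,\|\mathbf b\|)$. If $A=\|\mathbf a\|$, let $\Pi$ be the subspace on which the columns of this matrix lie in $\R\mathbf a$. Otherwise let it be the subspace on which the rows lie in $\R\mathbf b^t$. It has $\lesssim(T/A+1)^2T^{n-2}$ rational points of height at most $T$.

In both cases $[x]\in\Pi\subset M$ and $A^2\le\|x\|$. Place $\Pi$ in $\LL_R$ when $R\le A^2<2R$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{l:farey}
For large $R$, at least $3R/16$ of the dyadic intervals of length $1/R$ in $[0,1)$ contain two distinct fractions with denominators at most $4\sqrt R$.
\end{lemma}

\begin{proof}
The number of such fractions in $[0,1)$ is asymptotic to $48R/\pi^2$, so it is eventually at least $4R$. At most $R$ of them are alone in their intervals. Since they are $1/(16R)$-separated, each interval contains at most $16$ of them.
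\end{proof}

\begin{lemma}\label{l:ubiq}
Suppose that $M$ is not exceptional. There are $\kappa>0$ and $C\in2^\N$ such that, for large $R$, at least a proportion $\kappa$ of the dyadic cubes of side $1/R$ in $[0,1)^n$ contain a point $\xi\in\Q^n$ with $h(\xi)\le CR$.
\end{lemma}

\begin{proof}
In case (b), this follows from Lemma \ref{l:farey}, since $h(b/a)\le a^2$. In case (a) we use the lattices of the correspondence principle of \cite{KM,FKMS}. Let $B_F$ be the symmetric bilinear form with $B_F(x,x)=F(x)$. For $x\in[0,1)^s$, the linear map
\[
g_x(q,p,u)=\Big(\frac qR,\ p-qx,\ R\big(u-2B_F(p,x)+qF(x)\big)\Big)
\]
has determinant $1$ and preserves $\widetilde Q$. Put $\Lambda_x=g_x\Z^{s+2}$.

We first bound the measure of the set of $x$ for which $\Lambda_x$ contains a nonzero vector $g_x(q,p,u)$ of norm less than $\delta$. For small $\delta<1$, the integer $\widetilde Q(q,p,u)$ must vanish. Also $q\ne0$, since otherwise $p=0$ and then $u=0$. After a change of sign we have $1\le q<\delta R$, and the isotropy of $g_x(q,p,u)$ gives
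\[
\|p-qx\|\le1,\qquad|F(p-qx)|\le q/R.
\]
Since $F$ is diagonal, integration in the first variable shows that $\{z:\|z\|\le1,\ |F(z)|\le t\}$ has measure $\lesssim t^{1/2}$. So each triple $(q,p,u)$ accounts for a set of $x$ of measure $\lesssim q^{-s}(q/R)^{1/2}$. The relevant triples with $T/2<q\le T$ have $\|p\|\le2T$ and $|u|=|F(p)|/q\lesssim T$. By Theorem \ref{t:HB}, there are $\lesssim T^s$ of them. The total measure is therefore
\[
\lesssim\sum_{T\le2\delta R}(T/R)^{1/2}\lesssim\delta^{1/2}.
\]
Fix $\delta$, independently of $R$, so that this measure is at most $1/2$.

For each remaining $x$, Mahler's criterion gives a basis of $\Lambda_x$ of bounded norm. In this basis $\widetilde Q$ has bounded integer coefficients. It is thus one of finitely many forms, each integrally equivalent to $\widetilde Q$. Each of these forms has $s+2$ linearly independent integer zeros, because $\widetilde Q$ has the zeros $(1,0,0)$, $(0,0,1)$ and $(1,e_i,F(e_i))$. Hence $\Lambda_x$ contains $s+2$ linearly independent isotropic vectors of bounded norm. Their determinant is at least $1$ in absolute value, so one of them has first coordinate $\gtrsim1$ in absolute value. We obtain an integer zero $(q,p,u)$ with $q\asymp R$ and $\|x-p/q\|\lesssim1/R$.

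For every $z\in\Z^{n-s}$ we have $h(p/q,z/q)\le q$. So at least half of $[0,1)^n$ lies within distance $O(1/R)$ of the set $\{h\le CR\}$, for a suitable $C$. This set is $\Z^n$-periodic, and the lemma follows by comparing volumes.
\end{proof}

On an exceptional quadric we need a statement with two scales. It rests on the fact that $F$ is an affine function on each hyperplane $x_1=\theta$.

\begin{lemma}\label{l:fibre}
Suppose that $M$ is exceptional, and put $m=n-1$. Let $\sigma_R(G)$ be the largest dyadic length not exceeding $R^{-1}G^{-n/m}$. There is $\kappa>0$ such that, for large $R$, at least a proportion $\kappa$ of the dyadic cubes $P=I_1\times P'\subset[0,1)\times[0,1)^m$ of side $1/R$ have the following property:
\begin{itemize}
\item[($*$)] there is $\theta\in I_1\cap\Q$ such that, for every $G$, at least a proportion $\kappa$ of the dyadic subcubes of $P'$ of side $\sigma_R(G)$ contain a point $y\in\Q^m$ with $h(\theta,y)\le32RG$.
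\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: rational points of a standard simplex.} Let $\Delta=\{\lambda\in[0,1]^n:\sum\lambda_i=1\}$. We claim that $\Delta$ contains $\gtrsim G^n$ rational points, each with denominator at most $G$, whose mutual distances are at least $G^{-n/m}$.

Identify $\Delta$ with a simplex in $[0,1]^m$ by dropping a coordinate. Fix a closed cube $K$ in its interior, and put $\delta=2^{-m-1}|K|$. By Dirichlet's theorem, each $y\in K$ satisfies $\dist(gy,\Z^m)\le G^{-1/m}$ for some integer $1\le g\le G$. For a given $g$, this inequality holds on a subset of $[0,1]^m$ of measure at most $2^m/G$. So $g>\delta G$ on at least half of $K$. That half lies within $\delta^{-1}G^{-n/m}$ of points with denominator at most $G$, and for large $G$ these points belong to the simplex. A maximal $G^{-n/m}$-separated set of them has $\gtrsim G^n$ elements. For bounded $G$, a single vertex suffices.

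\emph{Step 2: a rational simplex in $P$.} Let $P=I_1\times\dots\times I_n$, where $I_1$ and $I_2$ are among the intervals of Lemma \ref{l:farey}. Such cubes make up a proportion at least $(3/16)^2$. Choose $\theta=b/a\in I_1$ and distinct $b'/a',b''/a''\in I_2$, with $1\le a,a',a''\le4\sqrt R$. We construct points $\xi_1,\dots,\xi_n\in\{\theta\}\times P'$ and integers $q_i\in[16R,32R]$ with $h(\xi_i)\mid q_i$.

If $F=x_1^2$, let every $q_i$ equal a multiple $q\in[16R,32R]$ of $a^2$. Take $\xi_1=(\theta,z/q)$ and $\xi_i=\xi_1+e_i/q$ for $i\ge2$.

If $F=x_1x_2$, choose multiples $q$ of $aa'$ and $q_2$ of $aa''$ in $[16R,32R]$, and put $q_i=q$ for $i\ne2$. Take
\[
\xi_1=(\theta,b'/a',z/q),\qquad\xi_2=(\theta,b''/a'',z'/q_2),\qquad\xi_i=\xi_1+e_i/q\quad(i\ge3).
\]
In both cases the integer vectors $z,z'$ can be chosen so that all the points lie in $P$. The edges $\xi_i-\xi_1$, viewed in $\R^m$, have norm at most $1/R$, and their determinant is at least $(32R)^{-m}$ in absolute value. Hence the map $\lambda\mapsto\sum\lambda_i\xi_i$ on $\Delta$ multiplies distances by a factor $\asymp1/R$.

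\emph{Step 3: transferring the points.} For $\lambda\in\Delta$, put
\[
\xi(\lambda)=\frac{\sum_i\lambda_iq_i\xi_i}{\sum_i\lambda_iq_i}\in\{\theta\}\times P'.
\]
The ratios $q_i/q_j$ lie in $[1/2,2]$, so $\lambda\mapsto(\lambda_iq_i/\sum_j\lambda_jq_j)_i$ is a uniformly bi-Lipschitz map of $\Delta$ onto itself. Thus $\|\xi(\lambda)-\xi(\lambda')\|\asymp\|\lambda-\lambda'\|/R$.

Suppose that $\lambda=(g_1,\dots,g_n)/g$ with integers $g_i\ge0$ and $g=\sum g_i\le G$. Since $F$ is affine on $x_1=\theta$,
\[
\Big(\sum_ig_iq_i\Big)\big(1,\xi(\lambda),F(\xi(\lambda))\big)=\sum_ig_iq_i\big(1,\xi_i,F(\xi_i)\big)\in\Z^{d+1}.
\]
So $h(\xi(\lambda))\le32RG$. By Step 1, there are $\gtrsim G^n$ such points at mutual distances $\gtrsim\sigma_R(G)$. They occupy $\gtrsim G^n$ of the at most $2^mG^n$ subcubes of $P'$ of side $\sigma_R(G)$.
\end{proof}

\section{The Khintchine--Jarn\'ik theorem}\label{s:proof}

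\begin{theorem}\label{t:main}
Assume \eqref{e:star} and \eqref{e:f}, and let $\psi$ be an approximating function. If $\Sigma(\psi,f)<\infty$, then $\HH^f(\A_M(\psi))=0$. Otherwise $\HH^f(\A_M(\psi)\cap V)=\HH^f(V)$ for every open $V\subset M$.
\end{theorem}

\begin{proof}[Proof of the convergence case]
To each rational point $[r]\in M$ with $T\le H([r])<2T$, attach the closed ball of radius $\psi(T)$ centered at $[r]$. Every point of $\A_M(\psi)$ lies in infinitely many of these balls. If $M$ is not exceptional, the result follows from Lemma \ref{l:upper}(i) and the Hausdorff--Cantelli lemma.

Let $M$ be exceptional. Let $\mathcal B_R$ consist of the balls with $T\ge R$ whose centers lie on members of $\LL_R$, and let $E_R$ be their union. By Lemma \ref{l:upper}(ii), each ball belongs to some $\mathcal B_R$, and $\mathcal B_R$ has $\lesssim T^n$ balls for each $T$. By Lemma \ref{l:series}(i), we have $\sum w(T)<\infty$. So the points lying in infinitely many balls of a single $\mathcal B_R$ form an $\HH^f$-null set. It remains to treat $\limsup_RE_R$.

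Fix $t\in[0,1]$. The balls of $\mathcal B_R$ with $\psi(T)>t$ have total $f$-cost $\lesssim\sum_{T\ge R,\,\psi(T)>t}w(T)$. If $t=0$, there are no other balls. If $t>0$, the others lie in the closed $t$-neighborhood of $\bigcup\LL_R$, which is covered by $\lesssim Rt^{-(n-1)}$ balls of radius $2t$. Thus $E_R$ has a cover of $f$-cost $\lesssim c(R)$. Since $\sum c(R)<\infty$, the set $\limsup_RE_R$ has covers of arbitrarily small cost. It is therefore $\HH^f$-null.
\end{proof}

For the divergence case, call a packing of a dyadic cube $I\subset\R^n$ \emph{$\psi$-adapted} if, for all large $T$, every $\xi\in I\cap\Q^n$ with $h(\xi)\le T$ lies in a member of side at least $\psi(T)$.

\begin{proposition}\label{p:key}
There is $\eta\in(0,1)$, depending only on $Q$, with the following property. If $\Sigma(\psi,f)=\infty$, then every $\psi$-adapted packing $\DD$ of $[0,1)^n$ with $\vol(\DD)\le\eta$ has infinite cost.
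\end{proposition}

\begin{proof}
Put $\eta=\kappa/4$, with $\kappa$ from Lemma \ref{l:ubiq} or Lemma \ref{l:fibre}.

Suppose that $M$ is not exceptional. Apply Lemma \ref{l:cover} with $\sigma=1/R$ for all large $R$. Let $Z_P$ be a single point given by Lemma \ref{l:ubiq}, and let $a_\sigma=f(\psi(CR))$. The cost of $\DD$ is bounded below by a constant times a tail of $\sum_RR^nf(\psi(CR))$, which is infinite.

Now let $M$ be exceptional. Let $R$ be large, let $P=I_1\times P'$ satisfy ($*$), and put $Z_P=\{\theta\}\times P'$. We claim that
\begin{equation}\label{e:fibrecost}
\cost\{K\in\DD:K\cap Z_P\ne\emptyset\}\gtrsim R^{-n}\min(1,c(32R)).
\end{equation}
Given this, Lemma \ref{l:cover} bounds $\cost(\DD)$ below by a constant times a tail of $\sum_R\min(1,c(32R))$, which is infinite.

If a member of $\DD$ contains $P$, its cost is at least $f(1/R)\ge f(1)R^{-n}$, and \eqref{e:fibrecost} holds. Otherwise, all the members meeting $Z_P$ lie in $P$. Their sections by the hyperplane $x_1=\theta$ form a packing $\EE$ of $P'\subset\R^{n-1}$ with the same cost. For the rest of the proof, volumes are $(n-1)$-dimensional.

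Let $\tau$ be the largest dyadic length such that the members of $\EE$ of side at least $\tau$ have total volume greater than $\kappa|P'|/4$. If there is no such length, put $\tau=0$. In either case, the members of side greater than $\tau$ form a packing $\EE'$ with $\vol(\EE')\le\kappa|P'|/4$.

If $\tau=0$, put $t=0$. Otherwise, let $t$ minimize $\varphi$ among the dyadic lengths in $[\tau,1/R]$. Since $f(\ell(K))=\varphi(\ell(K))|K|$ for $K\in\EE$, in both cases
\begin{equation}\label{e:first}
\cost(\EE)\ge\tfrac\kappa4|P'|\varphi(t)=\tfrac\kappa4R^{-n}\cdot R\varphi(t).
\end{equation}

Next, consider those $G$ for which $\psi(32RG)>t$. Since $\DD$ is $\psi$-adapted, each point $y$ given by ($*$) lies in a member of $\EE$ of side at least $\psi(32RG)>\tau$. This member belongs to $\EE'$. The lengths $\sigma_R(G)$ are distinct, because $n/(n-1)>1$. We may therefore apply Lemma \ref{l:cover} to $\EE'$ in $P'$, using the one-point sets $\{y\}$ and $a_{\sigma_R(G)}=f(\psi(32RG))$. As $|P'|\sigma_R(G)^{-(n-1)}\ge G^n$, we obtain
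\begin{equation}\label{e:second}
\cost(\EE)\gtrsim\sum_{G:\,\psi(32RG)>t}G^nf(\psi(32RG))=(32R)^{-n}\sum_{T\ge32R,\ \psi(T)>t}w(T).
\end{equation}
Adding \eqref{e:first} and \eqref{e:second} gives $\cost(\EE)\gtrsim R^{-n}c(32R)$, which proves \eqref{e:fibrecost}.
\end{proof}

\begin{proof}[Proof of the divergence case of Theorem \ref{t:main}]
We verify the hypothesis of Lemma \ref{l:baire} for the open sets
\[
U_N(\psi)=\bigcup_{T\ge N}\ \bigcup_{\xi\in\Q^n,\ h(\xi)\le T}B(\xi,\psi(T)).
\]
Let $\DD$ be a packing of a dyadic cube $I$ that has finite cost and covers $U_N(\psi)\cap I$. Increasing $N$, we may assume that $\psi(N)\le\ell(I)$.

We first make the packing adapted. For $T\ge N$ and $\xi\in I\cap\Q^n$ with $h(\xi)\le T$, consider the dyadic cube containing $\xi$ whose side lies in $(\psi(T)/2,\psi(T)]$. It is contained in $U_N(\psi)\cap I$. So it is either contained in a member of $\DD$ or is a union of members of $\DD$. Adjoin all these cubes to $\DD$, and let $\DD'$ consist of the maximal cubes of the resulting family. Then $\DD'$ is a $(\psi/2)$-adapted packing with the same union as $\DD$. By \eqref{e:f}, merging cubes in this way does not increase the cost.

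Suppose that $\vol(\DD')<|I|$. By the density theorem, there is a dyadic cube $I'=S^{-1}(k+[0,1)^n)\subset I$ in which $\bigcup\DD'$ has relative measure at most $\eta$. No member of $\DD'$ contains $I'$, so the members meeting $I'$ form a packing of $I'$. Pull this packing back to $[0,1)^n$ by the map $x\mapsto(x+k)/S$. The result has volume at most $\eta$ and finite cost. By \eqref{e:self}, it is $\psi'$-adapted for $\psi'(q)=\psi(S^2q)/2$. But $\Sigma(\psi',f)=\infty$ by Lemma \ref{l:series}(ii), which contradicts Proposition \ref{p:key}. So Lemma \ref{l:baire} applies to $\bigcap_NU_N(\psi)$.

Finally, let $W\subset\R^n$ be bounded and open. Choose $C\in2^\N$ so that, on the $1$-neighborhood of $W$, the map $\Phi$ is $C$-Lipschitz and $H\circ\Phi\le Ch$. Apply the preceding argument to $\psi_C(q)=\psi(Cq)/C$. If $x\in W\cap\bigcap_NU_N(\psi_C)$, then for arbitrarily large $T$ there is $\xi$ with $h(\xi)\le T$ and
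\[
\dist(\Phi(\xi),\Phi(x))\le\psi(CT)\le\psi\big(H(\Phi(\xi))\big).
\]
If $x\notin\Q^n$, infinitely many of these $\xi$ are distinct, so $\Phi(x)\in\A_M(\psi)$. Recall that $\Phi(\R^n)$ is open, dense and conull in $M$. If $t^{-n}f(t)$ is unbounded, it follows that $\A_M(\psi)$ has infinite $\HH^f$-measure in every nonempty open subset of $M$. Otherwise $\HH^f\asymp\HH^n$, and $\A_M(\psi)$ is conull.
\end{proof}

We end the section by showing that some hypothesis on $\psi$ is necessary.

\begin{proposition}\label{p:nonmono}
For every $d\ge2$ and $3\le r\le d+1$, there are a form $Q$ of rank $r$ satisfying \eqref{e:star} and a function $\psi:\N\to(0,\infty)$ tending to $0$ such that $\A_M(\psi)$ is neither null nor conull.
\end{proposition}

\begin{proof}
Put $s=r-2$ and $Q=x_1^2+2(x_2^2+\dots+x_s^2)-2x_0x_d$. Every integer zero has $x_1$ even. So all rational points of $M$ near $[1:\sqrt2:0:\dots:0:1]$ have even height. On the other hand, consider the integer zeros
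\[
(q^2,\ 2qa_1,\ qa_2,\dots,qa_n,\ 2a_1^2+a_2^2+\dots+a_s^2),\qquad q\text{ odd}.
\]
They show that points of odd height are dense in a compact neighborhood $K\subset M$ of $[1:0:\dots:0]$.

Choose finite $1/j$-nets $X_j$ for $K$ consisting of points of odd height, with all heights in $X_{j+1}$ exceeding all heights in $X_j$. Put $\psi=1/j$ on the heights occurring in $X_j$, and $\psi(q)=2^{-q}$ elsewhere. Then $K\subset\A_M(\psi)$. By the Borel--Cantelli lemma, $\A_M(\psi)$ is null near $[1:\sqrt2:0:\dots:0:1]$.
\end{proof}

\section{The exceptional quadric hypersurfaces}\label{s:exc}

We compare $\sum c(R)$ with the more explicit series
\[
\Sigma'(\psi,f)=\sum_Tw(T)L(T),\qquad L(T)=\log\Big(2+\min\Big(T,\frac1{T\psi(T)}\Big)\Big).
\]

\begin{proposition}\label{p:simple}
Let $M$ be exceptional. If $\Sigma'(\psi,f)<\infty$, then $\Sigma(\psi,f)<\infty$. The converse holds if $\varphi$ is monotonic on $(0,1]$.
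\end{proposition}

\begin{proof}
Put $\nu(T)=T^n\psi(T)^{n-1}$, so that $w(T)=\nu(T)\varphi(\psi(T))$. For large $R$, let $S$ be the least $T\ge R$ with $\nu(T)>R$, and take $t=\psi(S)$ in the definition of $c(R)$. Then $R\varphi(t)=w(S)R/\nu(S)$, and $\psi(T)>t$ forces $T<S$. If no such $S$ exists, take $t=0$. In either case
\[
c(R)\le\sum_{T\ge R}w(T)\min\big(1,R/\nu(T)\big).
\]
Since $T/\nu(T)=(T\psi(T))^{-(n-1)}$, we have $\sum_{R\le T}\min(1,R/\nu(T))\lesssim L(T)$. This proves the first assertion.

Now assume that $\sum c(R)<\infty$. If $\varphi$ is nonincreasing on $(0,1]$, then $\varphi\ge f(1)$ there. Hence $c(R)=\sum_{T\ge R}w(T)$ for all large $R$, and so $\sum w(T)\log T<\infty$.

If $\varphi$ is nondecreasing, then for each $t\in[0,1]$,
\[
\sum_{\substack{T\ge R,\ \psi(T)\le t\\ \nu(T)\le R^2/T}}w(T)\le\varphi(t)\sum_{T\ge R}\frac{R^2}T=2R\varphi(t).
\]
Therefore $2c(R)\ge\sum_{T\ge R,\ \nu(T)\le R^2/T}w(T)$. A given $T$ occurs on the right exactly when
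\[
T\,(T\psi(T))^{(n-1)/2}\le R\le T.
\]
By Lemma \ref{l:series}(i) we have $w(T)\to0$, so $T\psi(T)\le1$ for large $T$. The number of admissible $R\in2^\N$ is then $\gtrsim L(T)$. Summing over $R$ gives $\Sigma'(\psi,f)<\infty$.
\end{proof}

\begin{corollary}\label{c:power}
The criteria \textup{(i)} and \textup{(ii)} announced in Section \ref{s:main} hold for every quadric satisfying \eqref{e:star} and every approximating function.
\end{corollary}

\begin{proof}
Only the exceptional case needs an argument. For $f(t)=t^\alpha$ with $0<\alpha\le n$, the function $\varphi$ is monotonic on $(0,1]$, so we may use $\Sigma'$ in Theorem \ref{t:main}. If $\alpha=n$, then $\Sigma'$ differs from the series in (i) only in the terms with $T\psi(T)<1/T$. These have a finite sum in both series.

Let $\alpha<n$. If $\sum w(T)=\infty$, then both $\Sigma'$ and the series in (ii) diverge. Otherwise $T\psi(T)\lesssim T^{1-n/\alpha}$, so $L(T)\asymp\log T$ for large $T$.
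\end{proof}

\begin{remark}\label{r:loglog}
Write $\varepsilon_j=2^j\psi(2^j)$. Suppose that $(\varepsilon_j)$ is nonincreasing. Then the series $\sum\varepsilon_j^n\log(2+1/\varepsilon_j)$ and $\sum\varepsilon_j^n\log j$ converge together. Indeed, convergence of either forces $\varepsilon_j\lesssim j^{-1/n}$. The terms with $\varepsilon_j\le1/j$ have a finite sum in both, and the remaining terms are comparable. This recovers the factor $\log\log T$ of \cite{FKMS}.

Now take $\varepsilon_j=\max_{k\ge1}2^{-k-|j-j_k|}$, where $j_k=2^{2^{nk}}$. These values come from a function $\psi$ that is nonincreasing and regular. The first series converges and the second diverges. So $\A_M(\psi)$ is null, although the series with $\log\log T$ diverges.
\end{remark}

\begin{example}\label{x:gauge}
For general $f$, the series $\Sigma$ cannot be replaced by $\Sigma'$. Put $T_0=0$. We define $\varepsilon_k\in(0,1/2]$, $T_k\in2^\N$ and $\rho_k=\varepsilon_k/T_k$ recursively, writing $m_k=(\rho_1\cdots\rho_{k-1})^{-n}$. First choose $\varepsilon_k$ so that $m_k\varepsilon_k^n\log(1/\varepsilon_k)\le2^{-k}$. Then choose $T_k>2T_{k-1}$ so large that $m_k\varepsilon_k^n\log T_k\ge1$ and, if $k>1$, $\rho_k<\rho_{k-1}^2$.

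Let $f$ be the continuous function that equals $t^n$ for $t\ge\rho_1$, is constant on $[\rho_k^2,\rho_k]$, and equals $m_{k+1}t^n$ on $[\rho_{k+1},\rho_k^2]$. It is a dimension function satisfying \eqref{e:f}. Let $\widetilde\psi=\rho_k$ on $(2T_{k-1},2T_k]$. Obtain $\psi$ from $\widetilde\psi$ by lowering its value to $\rho_k^2$ on $(T_k,2T_k]$. Both are approximating functions.

We have $\Sigma'(\widetilde\psi,f)\lesssim\sum_km_k\varepsilon_k^n\log(1/\varepsilon_k)<\infty$. So $\A_M(\psi)\subset\A_M(\widetilde\psi)$ is $\HH^f$-null. However, the term of $\Sigma'(\psi,f)$ with $T=2T_k$ is at least $m_k\varepsilon_k^n\log T_k\ge1$, so $\Sigma'(\psi,f)=\infty$.
\end{example}

\section{A Dirichlet-type theorem}\label{s:dir}

In this section $T$ is a real parameter.

\begin{theorem}\label{t:dirichlet}
Assume \eqref{e:star}. The strongly Dirichlet points of $M$ have positive Lebesgue measure if and only if $p_\Q=p_\R=1$.
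\end{theorem}

\begin{proof}
For nonsingular $Q$ this is contained in \cite[Theorem 5.1(iii)]{FKMS}. Let $Q$ be singular, so that $s<n$ and $p_\Q\ge2$. We must show that almost no point is strongly Dirichlet. In the chart $\Phi$, it suffices to prove the following for fixed $C$ and $T_0$. Let $W$ be the set of $x\in\R^n$ for which the system
\begin{equation}\label{e:strong}
h(\xi)\le T,\qquad\|\xi-x\|\le\frac C{\sqrt{h(\xi)T}}
\end{equation}
has a solution $\xi\in\Q^n$ for every $T\ge T_0$. Then the closed set $W$ is null.

Write $x=(x',y)\in\R^s\times\R^{n-s}$, and let $\xi'$ be the projection of $\xi$ to $\Q^s$. Put $h(\xi')=h(\xi',0)$. This is the chart height for the nonsingular form $\widetilde Q(q,p,u)=qu-F(p)$, and it divides $h(\xi)$. So if $x\in W$, then $x'$ gives a strongly Dirichlet point for $\widetilde Q$. If $F$ is indefinite, then $\widetilde Q$ has real Witt index at least $2$, and $W$ is null by the nonsingular case.

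Suppose that $F$ is definite on $\R^s$. For distinct $v,v'\in\Q^s$, the number $h(v)h(v')F(v-v')$ is a nonzero integer. Hence $\|v-v'\|\ge\gamma/\sqrt{h(v)h(v')}$ for some constant $\gamma>0$. Fix an integer $N\ge36C^2/\gamma^2$, and then a small $\delta>0$. For $v\in\Q^s$ and $q=h(v)$, put
\[
V_v=\Big\{(x',y):\frac\delta{2q}\le\|x'-v\|\le\frac\delta q,\ \ \dist(gqy_1,\Z)>\frac1{4N}\text{ for }g=1,\dots,N\Big\}.
\]

We claim that \eqref{e:strong} has no solution when $x\in V_v$ and $T=\gamma^2q/(9\delta^2)$. Suppose that $\xi$ is a solution. If $\xi'\ne v$, then
\[
\gamma\le\sqrt{qh(\xi)}\,\Big(\frac\delta q+\frac C{\sqrt{h(\xi)T}}\Big)\le\frac\gamma3+\frac{3C\delta}\gamma,
\]
which is false for small $\delta$. So $\xi'=v$, and $h(\xi)=gq$ for some positive integer $g$. The inequality $\delta/(2q)\le C/\sqrt{gqT}$ gives $g\le36C^2/\gamma^2\le N$. Moreover,
\[
\dist(gqy_1,\Z)\le C\sqrt{gq/T}\le18C^2\delta/\gamma^2.
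\]
For small $\delta$ this contradicts $x\in V_v$, and the claim follows. Thus $W\cap V_v=\emptyset$ whenever $h(v)$ is large.

Now let $x'\notin\Q^s$. By the Dirichlet-type theorem for $\widetilde Q$ \cite[Theorem 5.1(i)]{FKMS}, there are $C'>0$ and infinitely many $v$ with $\|x'-v\|\le C'/q$, where $q=h(v)$. The condition on $y_1$ in the definition of $V_v$ has period $1/q$ and holds on at least half of each period. So $V_v$ fills a proportion of $B(x,(C'+1)/q)$ that is bounded below independently of $v$. Hence $x$ is not a density point of $W$, and $W$ is null.
\end{proof}

\end{document}
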